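\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\vep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Anomalous scaling and self-similar solutions\\ for the ballistic aggregation of hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Boltzmann--Smoluchowski equation for hard spheres which merge on collision, conserving mass and momentum, in dimension $d\ge2$. Carnevale, Pomeau and Young predicted that the typical mass grows like $t^{2d/(d+2)}$ and that the energy decays with the same exponent. We prove that both predictions fail, by a power of $t$, for every solution which is even in the velocity and has finite moments. For isotropic solutions we show that all moments are governed by a single mass scale, that this scale grows faster than $t^{2d/(d+4)}$, and that the collision frequency is of exact order $1/t$. The last statement answers a question of Escobedo and Mischler. We also construct self-similar solutions. Their growth exponent is not fixed by dimensional analysis, and it lies strictly between $2d/(d+4)$ and $2d/(d+2)$. The proofs combine a localization estimate, adapted from the theory of multicomponent coagulation, with new monotone moments and a rescaling driven by the solution itself.
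\end{abstract}

\tableofcontents

\section{Introduction}

Dust grains in a protoplanetary disc and droplets in a spray travel freely between collisions and may stick together when they meet. The basic model for such processes is \emph{ballistic aggregation}: spheres move along straight lines, and two colliding spheres are replaced by one which carries their total volume, mass and momentum. The clusters grow and slow down, and the main question is how fast they do so.

A well-known answer was proposed by Carnevale, Pomeau and Young \cite{CPY}. If the momentum of a cluster of mass $m$ is a sum of about $m$ independent centred terms, then its speed is of order $m^{-1/2}$. In dimension $d$ its mean free path is of order $m^{1/d}$. Equating the mean free time with $t$ gives, for the typical mass $\bar m$, the number density $n$ and the energy $E$,
\begin{equation}\label{eq:CPY}
\bar m(t)\sim t^{\frac{2d}{d+2}},\qquad n(t)\sim t^{-\frac{2d}{d+2}},\qquad E(t)\sim t^{-\frac{2d}{d+2}}.
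\end{equation}
For particles on a line this law is exact (cf.~\cite{Fr}). In higher dimensions, simulations at low density disagree with it \cite{TH,TK,PD}. Trizac and Krapivsky \cite{TK} argued that it is false, because the velocities of colliding clusters are correlated. To our knowledge no proof of this has been given.

In this paper we settle the question for the kinetic equation of the model, for velocity distributions which are even. A cluster is labelled by its mass and velocity, $y=(m,v)\in Y:=(0,\infty)\times\R^d$, and $p=mv$ is its momentum. Two clusters $y,y'$ merge into
\begin{equation}\label{eq:merge}
y''=(m+m',\,av+a'v'),\qquad a=\frac{m}{m+m'},\quad a'=\frac{m'}{m+m'}.
\end{equation}
The distribution of clusters $f_t(dy)$ evolves according to
\begin{equation}\label{eq:main}
\frac{d}{dt}\int_Y\varphi(y)f_t(dy)=\frac12\int_Y\int_Y K(y,y')\big[\varphi(y'')-\varphi(y)-\varphi(y')\big]f_t(dy)f_t(dy'),
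\end{equation}
where $\varphi$ is a test function. For hard spheres the collision kernel is
\begin{equation}\label{eq:HS}
K(y,y')=\big(m^{1/d}+m'^{\,1/d}\big)^{d-1}|v-v'|.
\end{equation}
We normalize the conserved total mass to one and set
\[
\bar m(t)=\int m^2f_t(dy),\qquad n(t)=\int f_t(dy),\qquad E(t)=\int m|v|^2f_t(dy).
\]

The Cauchy problem for \eqref{eq:main} was studied in \cite{RV,ELM,FM}, and it is known from these works that $n(t)\to0$. Fournier and Mischler \cite{FM} also showed that $\int|p|^2f_t$ does not increase for even solutions. The work closest to ours is that of Escobedo and Mischler \cite{EM}. They list four increasingly precise descriptions of the long time behaviour: upper bounds on moments, two-sided bounds, existence of self-similar solutions, and convergence to them. They reach the higher levels for kernels which depend only on the masses or only on the momenta. For \eqref{eq:HS} with $d=3$ they reach the first level, by proving $\int m^{2/3}|v|f_t\le C/t$ for even solutions. They ask whether the matching lower bound holds for some kernel depending on both mass and momentum \cite[Open question 1]{EM}. They also point out that one of their results casts doubt on self-similar behaviour for hard spheres. We are not aware of later progress on these questions. Here we reach the second and third levels for hard spheres, in every dimension $d\ge2$.

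\subsection{Collision kernel assumptions}\label{sec:kernel}

Throughout the paper $d\ge2$ and
\begin{equation}\label{eq:kernel}
K(y,y')=\sigma(m,m')|v-v'|,\qquad c_1(m+m')^{1-\kappa}\le\sigma(m,m')\le c_2(m+m')^{1-\kappa}.
\end{equation}
Here $0<\kappa\le1$ and $0<c_1\le c_2<\infty$, and the cross-section $\sigma$ is continuous, symmetric and homogeneous of degree $1-\kappa$. The hard sphere kernel \eqref{eq:HS} corresponds to $\kappa=1/d$, $c_1=1$, $c_2=2^{d-1}$. The kernel $|v-v'|$ corresponds to $\kappa=1$. Two exponents will appear repeatedly:
\begin{equation}\label{eq:xi}
\xi_0=\Big(\kappa+\frac12\Big)^{-1},\qquad \xi_1=\Big(\kappa+\frac12+\frac1d\Big)^{-1}.
\end{equation}
The first is the one given by the argument of \cite{CPY}. For hard spheres, $\xi_0=\frac{2d}{d+2}$ and $\xi_1=\frac{2d}{d+4}$.

\subsection{Anomalous scaling and localization}

Masses and velocities can be rescaled independently in \eqref{eq:main}. If the typical mass is $s$ and the typical speed is $w$, dimensional analysis only suggests $s^\kappa/w\sim t$. This is the hyperscaling relation of Trizac and Hansen \cite{TH}. The total momentum vanishes, so no conservation law fixes the exponent $\beta$ in $w\sim s^{-\beta}$. The law \eqref{eq:CPY} is the choice $\beta=\frac12$. Our results say, in several precise forms, that
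\[
\frac12<\beta<\frac12+\frac1d .
\]
For example, for hard spheres in three dimensions there is $\vep>0$ such that every isotropic solution which is not at rest satisfies
\[
t^{\frac67+\vep}\le\bar m(t)\le t^{\frac65-\vep},\qquad t^{-\frac{10}7+\vep}\le E(t)\le t^{-\frac65-\vep}\qquad\text{for large }t.
\]

Our starting point is the localization method of Ferreira, Lukkarinen, Nota and Vel\'azquez \cite{FLNV} (see also \cite{FLNV2}). For clusters described by an additive composition vector $x$, these authors test the equation with $\|x\|^2/|x|$. Each merger lowers this function by the reduced mass times the squared distance between the directions of the two clusters. Restricted to a range of sizes, this dissipation controls the spread of the directions in that range. Comparing it with growth bounds on the sizes then forces the directions to concentrate.

Equation \eqref{eq:main} is a multicomponent coagulation equation for the vector $(m,p)$. The direction is the velocity, and the dissipation identity becomes the classical formula for the energy lost in a sticky collision. There are two new difficulties. The kernel vanishes exactly on the localized states, and the growth exponent of the sizes is unknown, since it depends on the rate of localization. We therefore prove localization and growth bounds together. The dissipation, restricted to the light clusters, shows that they cannot keep a large share of the energy (Lemma~\ref{lem:loc}). This closes a system of moment inequalities in a frame whose two scales are driven by the solution. The exponents come out at the end.

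\subsection{Main notations and structure}

We write $\mathcal P(Y)$ for the Borel probability measures on $Y$, with the narrow topology, and $\av{\psi}_\mu=\int\psi\,d\mu$. The index $\mu$ is dropped when it is clear, and $\iint$ then denotes integration against $\mu(dy)\mu(dy')$. A measure is \emph{even} if it is invariant under $v\mapsto-v$, and \emph{isotropic} if it is invariant under all orthogonal maps of $v$. We set
\[
r=m^\kappa,\qquad X=r+|v|,\qquad k_*=6+3/\kappa .
\]
Primes indicate evaluation at $y'$ or $y''$. The positive constants $c,C$ depend only on $d,\kappa,c_1,c_2$ and on the order of the moments considered, unless stated otherwise. The constants $c_f,C_f$ may also depend on the solution.

Section~\ref{sec:def} defines the solutions we work with, and Section~\ref{sec:results} states the results. The moment inequalities are collected in Section~\ref{sec:tools}. They are applied to time-dependent solutions in Section~\ref{sec:time} and to self-similar solutions in Section~\ref{sec:selfsim}.

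\section{Classes of solutions}\label{sec:def}

\subsection{Time-dependent solutions}

\begin{definition}\label{def:sol}
A \emph{solution} is a narrowly continuous family $(f_t)_{t\ge0}$ of finite non-negative measures on $Y$ such that $\int mf_0(dy)=1$,
\[
\sup_{0\le t\le T}\int(1+m+|v|)^kf_t(dy)<\infty\qquad\text{for all }k,T>0,
\]
and the time-integrated form of \eqref{eq:main} holds for all bounded continuous $\varphi$. It is even, or isotropic, if every $f_t$ is.
\end{definition}

By truncation, \eqref{eq:main} then holds for all continuous $\varphi$ of polynomial growth in $(m,|v|)$, and $\int\varphi f_t$ is continuously differentiable in $t$. In particular, mass and momentum are conserved. The next statement is a routine variant of the existence results in \cite{FM,EM}. Its proof is given in Section~\ref{sec:incr}. It covers, for instance, equal initial masses with Maxwellian velocities.

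\begin{proposition}\label{prop:exist}
Let $f_0\ge0$ satisfy $\int mf_0=1$ and $\int(1+m+|v|)^kf_0<\infty$ for all $k$. Then there is a solution with initial value $f_0$, which is even, or isotropic, if $f_0$ is.
\end{proposition}

\subsection{Change to the mass distribution}

We work with $\mu_t=mf_t\in\mathcal P(Y)$. Taking $\varphi=m\psi$ in \eqref{eq:main} gives $\frac d{dt}\av\psi_{\mu_t}=\Q_{\mu_t}[\psi]$, where
\begin{equation}\label{eq:Q}
\Q_\mu[\psi]=\frac12\iint\Gamma\,|v-v'|\,\Delta\psi,\qquad \Gamma=\frac{\sigma(m,m')}{m+m'},\qquad \Delta\psi=\frac{\psi''-a\psi-a'\psi'}{aa'}.
\end{equation}
We use this definition for any $\mu\in\mathcal P(Y)$ for which the positive part of the integrand is integrable, allowing the value $-\infty$. By \eqref{eq:kernel},
\begin{equation}\label{eq:Gamma}
\frac{c_1}{r+r'}\le\frac{c_1}{(m+m')^\kappa}\le\Gamma\le\frac{c_2}{(m+m')^{\kappa}}.
\end{equation}
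The dissipation identity used in \cite{FLNV} takes the form
\begin{equation}\label{eq:diss}
\Delta|v|^2=-|v-v'|^2 .
\end{equation}
The main moments are
\[
U=\av{|v|},\qquad E=\av{|v|^2},\qquad P=\av{m|v|^2},\qquad\Lambda=\av{m^{1+2/d}|v|^2},\qquad N=\av{|v|/r}.
\]
We write $U(\mu)$ to display the measure and $U(t)$ for $U(\mu_t)$, and likewise for the others. Thus $\bar m(t)=\av m_{\mu_t}$ and $P(t)=\int|p|^2f_t$. The quantity $N(t)=\int m^{1-\kappa}|v|f_t$ is a collision frequency. It is the moment considered in \cite{EM}.

For $s,w>0$, let $S_{s,w}\mu$ be the image of $\mu$ under $(m,v)\mapsto(sm,wv)$. By homogeneity,
\begin{equation}\label{eq:scal}
\Q_{S_{s,w}\mu}[\psi]=ws^{-\kappa}\,\Q_\mu[\psi(s\,\cdot,w\,\cdot)].
\end{equation}

\subsection{Self-similar solutions}

\begin{definition}\label{def:prof}
Let $\beta>-\kappa$ and $\xi=1/(\kappa+\beta)$. A measure $\Phi\in\mathcal P(Y)$ is a \emph{self-similar profile} with exponents $(\xi,\beta)$ if $\av{X^k}_\Phi<\infty$ for all $k>0$ and
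\begin{equation}\label{eq:prof}
\Q_\Phi[\psi]=\xi\,\av{m\partial_m\psi-\beta v\cdot\nabla_v\psi}_\Phi\qquad\text{for all }\psi\in C^1_c(Y).
\end{equation}
\end{definition}

The left-hand side converges absolutely, by Lemma~\ref{lem:incr} below. By \eqref{eq:scal}, equation \eqref{eq:prof} says that
\[
f_t=m^{-1}S_{t^\xi,\,t^{-\beta\xi}}\Phi,\qquad t>0,
\]
solves \eqref{eq:main} for all $\varphi\in C_c^1(Y)$. This solution has mass one, its typical mass is proportional to $t^\xi$, and its energy is proportional to $t^{-2\beta\xi}$. As is usual for coagulation equations \cite{FL,EMR}, the number density of a profile is not required to be finite.

\section{Main results}\label{sec:results}

The assumptions of Section~\ref{sec:kernel} are in force in all statements. The first theorem disproves each of the three laws in \eqref{eq:CPY}.

\begin{theorem}\label{thm:even}
There is $\vep>0$, depending only on $d,\kappa,c_1,c_2$, such that every even solution satisfies, for $t\ge1$,
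\[
\bar m(t)\le C_f\,t^{\xi_0-\vep},\qquad n(t)\ge c_f\,t^{-\xi_0+\vep},\qquad E(t)\le C_f\,t^{-\xi_0-\vep}.
\]
\end{theorem}

In particular, the energy per cluster $E/n$, which \eqref{eq:CPY} predicts to stay of order one, tends to zero algebraically. This determines the limit of a moment divided by the number density, as asked in \cite[Open question 2]{EM}. For isotropic solutions the estimates are two-sided.

\begin{theorem}\label{thm:iso}
Let $f$ be an isotropic solution with $E(0)>0$. The following hold with positive constants $c,C,\vep$ independent of $f$.
\begin{itemize}
\item[(i)] For all real $i,j\ge0$ and all sufficiently large $t$,
\[
c\,\bar m(t)^{i+\kappa j}\,t^{-j}\le\int m^{1+i}|v|^jf_t(dy)\le C\,\bar m(t)^{i+\kappa j}\,t^{-j}.
\]
Moreover, the images of $\mu_t$ under $(m,v)\mapsto(m/\bar m(t),\,tv/\bar m(t)^\kappa)$, $t\ge1$, form a tight family in $\mathcal P(Y)$.
\item[(ii)] For all sufficiently large $t$, we have $c/t\le N(t)\le C/t$.
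\item[(iii)] For $t\ge1$, we have $\bar m(t)\ge c_f\,t^{\xi_1+\vep}$.
\end{itemize}
\end{theorem}

The case $(i,j)=(0,2)$ of (i) is the hyperscaling relation. Part (ii) answers \cite[Open question 1]{EM} for isotropic solutions. Our third theorem provides exact self-similar solutions.

\begin{theorem}\label{thm:prof}
There exists an isotropic self-similar profile. The exponents of every isotropic self-similar profile satisfy
\[
\frac12<\beta<\frac12+\frac1d,\qquad\text{that is,}\qquad\xi_1<\xi<\xi_0 .
\]
\end{theorem}

Without any symmetry, we still obtain localization of the velocities at an algebraic rate.

\begin{proposition}\label{prop:nosym}
Let $f$ be any solution and $\bar v=\int mvf_0(dy)$. Then, for $t\ge1$,
\[
\int m|v-\bar v|^2f_t(dy)\le C_f\,t^{-2c_1/(c_1+8c_2)}.
\]
\end{proposition}

\begin{remark}
We do not prove that the profile or its exponent is unique, that the profile has a density, or that solutions converge to it. We also do not know whether Theorem~\ref{thm:even} holds for all data of zero total momentum. All results concern the kinetic equation \eqref{eq:main}. Its derivation from the particle system is a separate problem.
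\end{remark}

The three theorems rest on the same inequalities, proved in Lemmas~\ref{lem:loc}--\ref{lem:lower}. They define a compact convex set of non-degenerate measures, on whose boundary the rescaled dynamics points inwards. Isotropic solutions eventually satisfy bounds of this form, and the set contains a stationary point. Under these bounds $P$ loses, and $\Lambda$ gains, a fixed fraction each time the typical mass doubles. This gives the strict inequalities for the exponents.

\section{Technical tools}\label{sec:tools}

\subsection{Bounds on the increments}\label{sec:incr}

\begin{lemma}\label{lem:incr}
\begin{itemize}
\item[(i)] Let $i\ge0$, $j\ge1$, and let $\psi\in C^1(Y)$ satisfy
\begin{equation}\label{eq:class}
|\psi|+m|\partial_m\psi|+(1+|v|)|\nabla_v\psi|\le Bm^i(1+|v|)^j .
\end{equation}
Then $|\Delta\psi|\le CB(m+m')^i(1+|v|+|v'|)^j$.
\item[(ii)] For $k\ge1$, we have $0\le\Gamma\,\Delta r^k\le2c_2\max\{1,\kappa k\}(r+r')^{k-1}$.
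\item[(iii)] For $k\ge2$, we have $\Delta|v|^k\le0$. If $\mu\in\mathcal P(Y)$ is even, then
\begin{equation}\label{eq:vk}
-\Q_\mu[|v|^k]\ge\frac{c_1}2\iint\frac{\max\{|v|,|v'|\}\,|v|^k}{r+r'} .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) By symmetry we may assume $a\ge\frac12$. Write $aa'\Delta\psi=(\psi''-\psi)+a'(\psi-\psi')$. We have $y''-y=a'(m+m',v'-v)$. On the segment from $y$ to $y''$ the mass lies between $\frac12(m+m')$ and $m+m'$, and the speed is at most $|v|+|v'|$. Hence both terms are bounded by $CBa'(m+m')^i(1+|v|+|v'|)^j$.

(ii) With $q=\kappa k$, we have $aa'\Delta r^k=(m+m')^q[a(1-a^q)+a'(1-a'^q)]$. Now use $1-a^q\le\max\{1,q\}a'$, the same bound with $a$ and $a'$ exchanged, and \eqref{eq:Gamma}.

(iii) The sign follows from convexity. As in \cite{EM}, we keep only the pairs with $v\cdot v'\le0$. For these, $|v-v'|\ge\max\{|v|,|v'|\}$. Since $a^2+a'^2\le1$, Jensen's inequality gives
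\[
|v''|^k\le(a^2|v|^2+a'^2|v'|^2)^{k/2}\le a^2|v|^k+a'^2|v'|^k ,
\]
that is, $\Delta|v|^k\le-|v|^k-|v'|^k$. By evenness, these pairs carry at least half of the integral of any non-negative function of $m,m',|v|,|v'|$. Symmetrizing in $y,y'$ gives \eqref{eq:vk}.
\end{proof}

If $i\ge\kappa$, part (i) and \eqref{eq:Gamma} bound the integrand in \eqref{eq:Q} by $CB(m+m')^{i-\kappa}(1+|v|+|v'|)^{j+1}$. For $\psi\in C^1_c(Y)$ we may take $i=\kappa$ and $j=1$, so that
\begin{equation}\label{eq:Cc}
\Gamma\,|v-v'|\,|\Delta\psi|\le C_\psi(1+|v|+|v'|)^2 .
\end{equation}
Also, $\Q_\mu[m^i|v|^j]$ converges absolutely if $1\le i\le2$, $1<j\le2$ and $\av{X^{k_*}}_\mu<\infty$.

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Replace $K$ by $\min\{K,R\}$. Picard iteration in weighted total variation norms gives a unique global non-negative solution $f^R$ with finite moments, and it inherits the symmetries of $f_0$. The functions $1$, $|v|^k$, $m|v|^k$ with $k\ge2$, and the indicator of $\{m\le\delta\}$ are subadditive under \eqref{eq:merge}, so their integrals do not increase. Lemma~\ref{lem:incr}(ii) and Young's inequality give $\frac d{dt}\av{r^k}\le C\av{r^k+|v|^k}$ for $mf^R_t$. Hence all moments are bounded on bounded time intervals, uniformly in $R$. On such intervals the measures $f^R_t$ are therefore tight in $Y$, and uniformly Lipschitz in $t$ for the total variation norm. A subsequence converges narrowly for every $t$, and the moment bounds allow us to pass to the limit in the equation.
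\end{proof}

\subsection{Monotone moments}

The monotonicity of $P$ for even solutions is due to \cite{FM}. We need a quantitative version.

\begin{lemma}\label{lem:P}
Let $\mu\in\mathcal P(Y)$ be even, with $\av{X^{k_*}}\le M$. Then $\Q_\mu[m|v|^2]\le-c_MP^4$, where $c_M>0$ may depend on $M$.
\end{lemma}

\begin{proof}
We have $\Delta(m|v|^2)=2(m+m')\,v\cdot v'$. Averaging over $v'\mapsto\pm v'$ gives
\[
\Q_\mu[m|v|^2]=\iint\sigma|v-v'|\,v\cdot v'=-\iint\frac{2\sigma\,(v\cdot v')^2}{|v-v'|+|v+v'|}=:-D ,
\]
where the integrand is zero if $v=v'=0$. The matrix $\av{m\,v\otimes v}$ has trace $P$, so its squared Hilbert--Schmidt norm is at least $P^2/d$. By the Cauchy--Schwarz inequality,
\[
\frac{P^4}{d^2}\le\Big(\iint mm'(v\cdot v')^2\Big)^2\le D\iint\frac{(mm')^2(v\cdot v')^2(|v|+|v'|)}{\sigma}.
\]
The last integrand is at most $C(X+X')^{k_*}$.
\end{proof}

The loss in Lemma~\ref{lem:P} comes from the preference for head-on collisions. For isotropic measures we now bound this preference from above. Fix speeds $u=|v|$ and $u'=|v'|$, not both zero. Let $\EE$ be the average over independent uniform directions of $v$ and $v'$. Put
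\[
g=|v-v'|,\qquad\EE^*[\,\cdot\,]=\frac{\EE[g\,\cdot\,]}{\EE g},\qquad\chi=-\EE^*[v\cdot v'].
\]
By convexity, $\EE g\ge\max\{u,u'\}$. For isotropic $\mu$ and an absolutely convergent integral,
\begin{equation}\label{eq:Qiso}
\Q_\mu[\psi]=\frac12\iint\Gamma\;\EE g\;\EE^*[\Delta\psi].
\end{equation}

\begin{lemma}\label{lem:angle}
We have $0\le d\chi\le\min\{u,u'\}^2$ and $d\chi\le\frac78\max\{u,u'\}^2$. Consequently,
\begin{equation}\label{eq:angle}
au^2+a'u'^2-d\chi\ge\tfrac1{16}aa'(u^2+u'^2).
\end{equation}
\end{lemma}

\begin{proof}
Assume $u\le u'$. The cosine $z$ of the angle between the two directions has density proportional to $(1-z^2)^{(d-3)/2}$ on $[-1,1]$, and $g^2=u^2+u'^2-2uu'z$. An integration by parts and the identity $\EE[1-z^2]=(d-1)/d$ give
\[
-\EE[g\,v\cdot v']=\frac{u^2u'^2}{d-1}\,\EE\Big[\frac{1-z^2}{g}\Big]=\frac{u^2u'^2}{d}\,\EE_{d+2}\Big[\frac1g\Big],
\]
where $\EE_{d+2}$ is the corresponding average in dimension $d+2$. The function $1/|x|$ is superharmonic in $\R^{d+2}$, so $\EE_{d+2}[1/g]\le1/u'$. Therefore
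\[
0\le d\chi\le\frac{u^2u'}{\EE g}\le u^2 .
\]
Next, $\EE g^2=u^2+u'^2$ and $\EE g^4=(u^2+u'^2)^2+4u^2u'^2/d\le\frac32(u^2+u'^2)^2$. By H\"older's inequality, $(\EE g)^2\ge(\EE g^2)^3/\EE g^4\ge\frac43u^2$. Hence $d\chi\le\frac{\sqrt3}2uu'\le\frac78u'^2$. Finally, the left-hand side of \eqref{eq:angle} equals $a(u^2-d\chi)+a'(u'^2-d\chi)$, which is at least $\frac18a'u'^2$.
\end{proof}

This yields two increasing moments. One is $\Lambda$. The other is the average of
\begin{equation}\label{eq:psi0}
\psi_0=m^{(\theta-1)/2}|p|^{2\theta}=\big(m^{\beta_0}|v|\big)^{2\theta},\qquad\theta=\frac{511}{512},\quad\beta_0=1-\frac1{2044}.
\end{equation}
These values are not optimized. What matters is that $\beta_0<1$, whereas the corresponding exponent $\frac12+\frac1d$ for $\Lambda$ equals one when $d=2$.

\begin{lemma}\label{lem:incrmom}
Let $\mu\in\mathcal P(Y)$ be isotropic, with $\av{X^{k_*}}\le M$. Then
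\[
\Q_\mu[m^{1+2/d}|v|^2]\ge c_MP^4\qquad\text{and}\qquad\Q_\mu[\psi_0]\ge0 .
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $m+m'=1$ when estimating $\EE^*[\Delta\psi]$. Set
\[
x=|p|^2=a^2u^2,\qquad x'=|p'|^2=a'^2u'^2,\qquad H=a'^2x+a^2x'=(aa')^2(u^2+u'^2),
\]
and let $Z=|p+p'|^2$ and $\bar Z=\EE^*Z=x+x'-2aa'\chi$. Multiplying \eqref{eq:angle} by $aa'$ gives
\begin{equation}\label{eq:H}
a'x+ax'-d\,aa'\chi\ge H/16 .
\end{equation}

Let $q=2/d\le1$. By concavity, $1-a^q\ge qa'$ and $1-a'^q\ge qa$. Thus
\[
aa'\,\EE^*\big[\Delta(m^{1+q}|v|^2)\big]=\bar Z-a^qx-a'^qx'\ge q(a'x+ax')-2aa'\chi\ge qH/16 .
\]
Restoring the total mass and using \eqref{eq:Qiso}, we find
\[
\Q_\mu[m^{1+q}|v|^2]\ge cG,\qquad G:=\iint mm'(m+m')^{q-1-\kappa}(|v|+|v'|)^3 .
\]
Since $P^2\le\iint mm'(|v|+|v'|)^4$, the Cauchy--Schwarz inequality gives
\[
P^4\le G\iint mm'(m+m')^{1+\kappa-q}(|v|+|v'|)^5\le C(1+M)\,G .
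\]
This proves the first claim.

For the second claim it suffices to show that
\begin{equation}\label{eq:goal}
\EE^*Z^\theta\ge a^{(1+\theta)/2}x^\theta+a'^{(1+\theta)/2}x'^\theta .
\end{equation}
Since $\chi\ge0$ and $d\ge2$, \eqref{eq:H} gives $\bar Z\ge ax+a'x'+H/16$. Lemma~\ref{lem:angle} gives $2aa'\chi\le\sqrt{xx'}$, so $\bar Z\ge\frac12(x+x')>0$. By Cauchy--Schwarz, $xx'\le H(x+x')$. Hence
\[
\EE^*(Z-\bar Z)^2\le\EE^*(2p\cdot p')^2\le4xx'\le8H\bar Z .
\]
Convexity of $h\mapsto h^{\theta-1}$ implies $h^\theta\ge h-(1-\theta)h(h-1)$ for $h\ge0$. We apply this to $h=Z/\bar Z$, and then use $(1-z)^\theta\le1-z/2$ for $z\in[0,1]$. We obtain
\[
\EE^*Z^\theta\ge\bar Z^\theta\Big(1-\frac{H}{64\bar Z}\Big)\ge\Big(\bar Z-\frac H{32}\Big)^\theta\ge(bx+b'x')^\theta,
\qquad b=a+\frac{a'^2}{32},\quad b'=a'+\frac{a^2}{32}.
\]
By H\"older's inequality, the right-hand side of \eqref{eq:goal} is at most
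\[
(bx+b'x')^\theta\Big[a^{1/2}(a/b)^{511}+a'^{1/2}(a'/b')^{511}\Big]^{1-\theta}.
\]
We may assume $a\le\frac12$. Then $b/a\ge1+\frac1{128a}$, and Bernoulli's inequality gives $(a/b)^{511}\le\frac{128}{511}a\le\frac a2$. The second term in the bracket is at most $(1-a)^{1/2}\le1-\frac a2$. So the bracket is at most one, and \eqref{eq:goal} follows.
\end{proof}

\subsection{The rescaled equation and a localization lemma}

We shall measure masses in a unit which grows at rate $A$, and speeds in a unit which shrinks at rate $\beta A$. Both rates depend on the rescaled state. With $\beta_1=\frac12(1+\beta_0)<1$, we choose
\begin{equation}\label{eq:feedback}
A(\mu)=1+U(\mu),\qquad\beta(\mu)=\beta_1\max\{1-P(\mu),0\}.
\end{equation}
The rescaled dynamics is then given by
\[
\F_\mu[\psi]=\Q_\mu[\psi]+A(\mu)\,\av{\beta(\mu)\,v\cdot\nabla_v\psi-m\partial_m\psi}_\mu .
\]
In particular,
\begin{equation}\label{eq:Fmon}
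\F_\mu[m^i|v|^j]=\Q_\mu[m^i|v|^j]+A\,(\beta j-i)\av{m^i|v|^j}.
\end{equation}

\begin{lemma}\label{lem:loc}
There are constants $L_1,L_2>0$ such that the following hold for all even $\mu\in\mathcal P(Y)$ with $\av{X^{k_*}}<\infty$.
\begin{itemize}
\item[(i)] If $P\ge1$, then $\F_\mu[m|v|^2]<0$.
\item[(ii)] If $\av r\ge L_1$, then $\F_\mu[r]<0$.
\item[(iii)] If $P\le1$, $\av r\le L_1$ and $E\ge L_2$, then $\F_\mu[|v|^2]<0$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) we have $\beta=0$, and Lemma~\ref{lem:P} gives $\F_\mu[m|v|^2]\le-AP$. Lemma~\ref{lem:incr}(ii) gives $\F_\mu[r]\le2c_2U-\kappa(1+U)\av r$, so (ii) holds with $L_1=2c_2/\kappa$.

For (iii), let $\delta=c_1/32$ and let $\Omega=\{r\le\delta\}$ be the set of light clusters. Put $U_\Omega=\int_\Omega|v|\,d\mu$ and $E_\Omega=\int_\Omega|v|^2d\mu$. Since $P\le1$,
\begin{equation}\label{eq:heavy}
E-E_\Omega\le\delta^{-1/\kappa},\qquad U-U_\Omega\le\delta^{-1/(2\kappa)} .
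\end{equation}
We estimate the dissipation \eqref{eq:vk} in two ways. Restricting it to $\Omega\times\Omega$ gives
\[
-\Q_\mu[|v|^2]\ge\frac{c_1}{4\delta}U_\Omega E_\Omega=8U_\Omega E_\Omega .
\]
Restricting it to $\Omega\times Y$, and using Jensen's inequality in $r'$ and then in $|v|$, gives
\[
-\Q_\mu[|v|^2]\ge\frac{c_1}{2(\delta+L_1)}\int_\Omega|v|^3d\mu\ge\frac{c_1}{2(\delta+L_1)}E_\Omega^{3/2}.
\]
If $E\ge2\delta^{-1/\kappa}$, then $E\le2E_\Omega$ by \eqref{eq:heavy}, and so
\[
2\beta AE\le4E_\Omega\big(1+U_\Omega+\delta^{-1/(2\kappa)}\big).
\]
We insert the mean of the two dissipation bounds into \eqref{eq:Fmon}. The terms containing $U_\Omega$ cancel, and
\[
\F_\mu[|v|^2]\le E_\Omega\Big(4+4\delta^{-1/(2\kappa)}-\frac{c_1}{4(\delta+L_1)}E_\Omega^{1/2}\Big).
\]
As $E_\Omega\ge E/2$, this is negative once $E$ exceeds a suitable constant.
\end{proof}

We denote by $\B$ the set of even $\mu\in\mathcal P(Y)$ such that
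\[
P\le1,\qquad\av r\le L_1,\qquad E\le L_2 .
\]
On $\B$ we have $\av X\le C$ and $1\le A\le A_1:=1+\sqrt{L_2}$.

\subsection{Growth bounds}

The high moments of $r$ and of $|v|$ are coupled, because a fast heavy cluster grows by sweeping up slow ones. Such a cluster keeps its momentum, and momenta shrink under the rescaling since $\beta\le\beta_1<1$. We therefore add a moment of $|p|$. Let $j_0=2/(1-\beta_1)=8176$, and for integers $j\ge j_0$ put $k_j=j+(j-1)/\kappa$. Note that $k_j>k_*$.

\begin{lemma}\label{lem:high}
For each integer $j\ge j_0$ there are constants $\lambda_j,M_j>0$ and a linear combination $W_j$ of $|v|^{k_j}$, $r^{k_j}$ and $m^{j-1}|v|^j$, with positive coefficients, such that $cX^{k_j}\le W_j\le CX^{k_j}$ and
\[
\F_\mu[W_j]\le\lambda_j\big(\tfrac12M_j-\av{W_j}\big)\qquad\text{for all }\mu\in\B\text{ with }\av{W_j}<\infty .
\]
We may and do assume that $W_j\le M_j$ on $\{X\le1\}$.
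\end{lemma}

\begin{proof}
Write $k=k_j$ and $\phi=m^{j-1}|v|^j=r^{k-j}|v|^j$. By \eqref{eq:vk} and Jensen's inequality in $r'$,
\[
\F_\mu[|v|^k]\le\Big\langle|v|^k\Big(kA_1-\frac{c_1|v|}{2(r+L_1)}\Big)\Big\rangle .
\]
The inner bracket is at most $-1$ unless $|v|\le C(1+r)$. Thus
\begin{equation}\label{eq:h1}
\F_\mu[|v|^k]\le-\av{|v|^k}+C_1\av{r^k}+C .
\end{equation}
Lemma~\ref{lem:incr}(ii) gives $\F_\mu[r^k]\le C\av{r^{k-1}|v|}+C\av{r^{k-1}}-\kappa k\av{r^k}$. Here $\kappa k\ge j-1\ge2$ and $r^{k-1}|v|=(r^k)^{1-1/j}\phi^{1/j}$. By Young's inequality,
\begin{equation}\label{eq:h2}
\F_\mu[r^k]\le-\av{r^k}+C_2\av\phi+C .
\end{equation}
For $\phi$ we use $m\phi=|p|^j$ and the elementary Povzner-type inequality (cf.~\cite{Po})
\[
|p+p'|^j-|p|^j-|p'|^j\le C|p||p'|\max\{|p|,|p'|\}^{j-2}.
\]
With $X_*=\max\{X,X'\}$ we have $\sigma|v-v'|\le CX_*^{1/\kappa}$ and $|p|,|p'|\le X_*^{1+1/\kappa}$. Therefore
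\[
\Gamma|v-v'|\Delta\phi=\sigma|v-v'|\,\frac{|p+p'|^j-|p|^j-|p'|^j}{mm'}\le CXX'X_*^{k-2}\le C\big(X^{k-1}X'+XX'^{\,k-1}\big).
\]
Since $A(\beta j-j+1)\le-1$ and $\av X\le C$, it follows that
\begin{equation}\label{eq:h3}
\F_\mu[\phi]\le-\av\phi+C\av{X^{k-1}} .
\end{equation}
Set $W_j=|v|^k+(1+C_1)(r^k+C_2\phi)$. This function is comparable to $X^k$, and \eqref{eq:h1}--\eqref{eq:h3} give
\[
\F_\mu[W_j]\le-\av{|v|^k+r^k}+C\av{X^{k-1}}+C\le C-c\av{W_j}.\qedhere
\]
\end{proof}

The next lemma prevents the rescaled measure from collapsing onto $\{v=0\}$ or escaping to $m=0$. Define
\[
\ell(m)=\log\Big(1+\frac1m\Big),\qquad\zeta(y)=\frac{\min\{m,1\}\,|v|}{1+r}.
\]

\begin{lemma}\label{lem:lower}
There is $L_0>0$ such that the following hold for all isotropic $\mu\in\B$ with $\av{W_{j_0}}\le M_{j_0}$.
\begin{itemize}
\item[(i)] $P^2\le C\av{\psi_0}$, $\ \av{\psi_0}^2\le CP$, and $P^2\le C\av\zeta$.
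\item[(ii)] If $\av{\psi_0}\le L_0$, then $\F_\mu[\psi_0]\ge c\av{\psi_0}$.
\item[(iii)] If $\av\ell<\infty$, then $\F_\mu[\ell]\le C-cP^2\av\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The functions
\[
\frac{m^2|v|^4}{\psi_0}=m^{2-2\theta\beta_0}|v|^{4-2\theta},\quad
\frac{\psi_0^2}{m|v|^2}=m^{4\theta\beta_0-1}|v|^{4\theta-2},\quad
\frac{m^2|v|^4}{\zeta}=m\max\{m,1\}(1+r)|v|^3
\]
are bounded by $C(1+X)^{k_*}$. The three claims follow from the Cauchy--Schwarz inequality.

(ii) If $L_0$ is small, then $P$ is small by (i), and $\beta(\mu)\ge\frac12(\beta_0+\beta_1)$ by \eqref{eq:feedback}. Lemma~\ref{lem:incrmom} and \eqref{eq:Fmon} then give
\[
\F_\mu[\psi_0]\ge2\theta A(\beta-\beta_0)\av{\psi_0}\ge\theta(\beta_1-\beta_0)\av{\psi_0}.
\]

(iii) Since $\ell$ decreases,
\[
-\Delta\ell\ge[\ell(m)-\ell(m+m')]+[\ell(m')-\ell(m+m')]\ge0 .
\]
We symmetrize in $y,y'$ and use evenness together with $|v-v'|+|v+v'|\ge2|v'|$. This gives
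\[
-\Q_\mu[\ell]\ge c_1\iint\frac{|v'|}{r+r'}\big[\ell(m)-\ell(m+m')\big]\ge c_1\iint_{\{m\le1\}}\zeta(y')\big[\ell(m)-\ell(m')\big].
\]
Now $\ell\le1$ on $\{m>1\}$ and $\zeta\ell\le|v|$. So the right-hand side is at least $c_1\av\zeta(\av\ell-1)-c_1U$. The rescaling term in $\F_\mu[\ell]$ equals $A\av{(1+m)^{-1}}\le A_1$. The claim follows from $cP^2\le\av\zeta\le U\le C$.
\end{proof}

\section{Scaling properties of the time-dependent solutions}\label{sec:time}

We begin with the estimate which needs no symmetry. It shows the comparison between dissipation and growth in its simplest form.

\begin{proof}[Proof of Proposition \ref{prop:nosym}]
Let $V=\av{|v-\bar v|^2}_{\mu_t}$ and $\rho=\av{r^2}_{\mu_t}^{1/2}$. By conservation of momentum, $\iint|v-v'|^2=2V$. Also $\iint(r+r')^2\le4\rho^2$. By \eqref{eq:diss}, \eqref{eq:Gamma} and H\"older's inequality,
\[
-\dot V\ge\frac{c_1}2\iint\frac{|v-v'|^3}{r+r'}\ge\frac{c_1}{\sqrt2}\,\frac{V^{3/2}}{\rho}.
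\]
Lemma~\ref{lem:incr}(ii) gives $2\rho\dot\rho\le2c_2\iint|v-v'|(r+r')$, and hence $\dot\rho\le2\sqrt2\,c_2V^{1/2}$. So, as long as $V>0$, the product $\rho V^\gamma$ with $\gamma=4c_2/c_1$ does not increase. It follows that $\dot V\le-c_fV^{3/2+\gamma}$, and therefore $V\le C_ft^{-2/(1+2\gamma)}$.
\end{proof}

We next construct the moving frame.

\begin{lemma}\label{lem:frame}
Let $f$ be an even solution. There are positive $C^1$ functions $s,w$ on $[0,\infty)$ such that $\nu_t=S_{1/s(t),1/w(t)}\mu_t$ and $\tau(t)=\int_0^tws^{-\kappa}dt'$ have the following properties.
\begin{itemize}
\item[(i)] $\frac d{d\tau}\log s=A(\nu)$ and $\frac d{d\tau}\log w=-\beta(\nu)A(\nu)$. Moreover, $\frac d{d\tau}\av\psi_\nu=\F_\nu[\psi]$ for $\psi=\ell$ and for $\psi=m^i|v|^j$ with $i,j\ge0$.
\item[(ii)] $\nu_t\in\B$ for all $t\ge0$.
\item[(iii)] For large $t$, we have $\kappa t\le s^\kappa/w\le3A_1t$. Also $\tau(t)\to\infty$, and $\tau\le\log(s/s(0))\le A_1\tau$.
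\item[(iv)] For each $j\ge j_0$, we have $\av{W_j}_{\nu_t}\le M_j$ for large $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $s(0)$ and $w(0)$ so large that $\nu_0\in\B$. Let $s,w$ solve
\[
\dot s=s^{1-\kappa}\big(w+U(t)\big),\qquad\frac{\dot w}w=-\beta_1\max\Big\{1-\frac{P(t)}{sw^2},0\Big\}\frac{\dot s}s .
\]
The system is continuous in $t$ and locally Lipschitz in $(s,w)\in(0,\infty)^2$. Along its solution $w$ does not increase, $s$ and $ws^{\beta_1}$ do not decrease, and $\frac d{dt}s^\kappa\le\kappa(w(0)+E(0)^{1/2})$. So the solution is global. Since $U(\nu_t)=U(t)/w$ and $P(\nu_t)=P(t)/(sw^2)$, part (i) follows from \eqref{eq:scal} and the chain rule.

By Lemma~\ref{lem:loc}(i) and (ii), the bounds $P(\nu)\le1$ and $\av r_\nu\le L_1$ persist. By Lemma~\ref{lem:loc}(iii), so does $E(\nu)\le L_2$. This proves (ii). Consequently
\[
\frac d{dt}\,\frac{s^\kappa}w=\big(\kappa+\beta(\nu)\big)A(\nu)\in[\kappa,2A_1],
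\]
and (iii) follows. Finally, (iv) follows from Lemma~\ref{lem:high} and Gronwall's lemma, because $\tau\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
By continuity it suffices to consider large $t$, so we may assume $\av{W_{j_0}}_\nu\le M_{j_0}$. By Lemma~\ref{lem:P}, we have $\Q_\nu[m|v|^2]\le0$, and there is $c_*>0$, independent of $f$, such that $\Q_\nu[m|v|^2]\le-c_*$ whenever $P(\nu)\ge\frac14$. Let $\eta=c_*/(2A_1)$ and
\[
\Theta=\eta sw^2+P(t)=sw^2\big(\eta+P(\nu)\big).
\]
By Lemma~\ref{lem:frame}(i) and \eqref{eq:scal},
\[
\frac{d\Theta}{d\tau}=sw^2\Big(\eta A(\nu)\big(1-2\beta(\nu)\big)+\Q_\nu[m|v|^2]\Big).
\]
If $P(\nu)\le\frac14$, then $\beta(\nu)\ge\frac34\beta_1\ge\frac58$, and the bracket is at most $-\eta/4$. Otherwise it is at most $\eta A_1-c_*=-\eta A_1$. In both cases
\[
\frac{d\Theta}{d\tau}\le-\frac\eta4sw^2\le-\frac{\eta}{4(1+\eta)}\Theta .
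\]
Since $\tau\ge A_1^{-1}\log(s/s(0))$, we obtain $sw^2\le C_fs^{-2\delta}$ with $\delta=\eta/(8A_1(1+\eta))$. By Lemma~\ref{lem:frame}(iii), $w$ is comparable to $s^\kappa/t$. Hence $s^{\kappa+1/2+\delta}\le C_ft$. In other words, $s\le C_ft^{\xi_0-\vep'}$ for some $\vep'>0$ independent of $f$.

It remains to return to the moments. We have $\bar m=s\av m_\nu\le Cs$, and $n=\av{1/m}_{\mu_t}\ge1/\bar m$ by Jensen's inequality. Since $2\kappa\xi_0-2=-\xi_0$,
\[
E(t)\le L_2w^2\le Cs^{2\kappa}t^{-2}\le C_f\,t^{-\xi_0-2\kappa\vep'}.
\]
The theorem holds with $\vep=\kappa\vep'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
By Lemma~\ref{lem:incrmom}, $\av{\psi_0}_{\mu_t}$ does not decrease. Since $E(0)>0$, it follows that $\av{\psi_0}_{\nu_t}>0$ for all $t$. From some time on, Lemma~\ref{lem:lower} applies to $\nu_t$. By part (ii) of that lemma, $\av{\psi_0}_\nu$ then grows exponentially in $\tau$ as long as it is at most $L_0$. Thus $\av{\psi_0}_\nu\ge L_0$ for all large $t$. By Lemma~\ref{lem:lower}(i),
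\begin{equation}\label{eq:nondeg}
P(\nu_t)\ge c,\qquad\av\zeta_{\nu_t}\ge c\qquad\text{for large }t.
\end{equation}

(i) Let $\psi=m^i|v|^j$. By Lemma~\ref{lem:frame}(iv), $\av\psi_\nu\le C$ for large $t$. Choose $\vartheta\in(0,1]$ with $\vartheta i\le2$ and $\vartheta j\le3$. By the Cauchy--Schwarz and Jensen inequalities,
\[
P(\nu)^2\le\av{\psi^\vartheta}_\nu\av{m^{2-\vartheta i}|v|^{4-\vartheta j}}_\nu\le C\av\psi_\nu^\vartheta .
\]
So $\av\psi_\nu\ge c$ by \eqref{eq:nondeg}. Hence $\av\psi_{\mu_t}$ is comparable to $s^iw^j$, and thus to $s^{i+\kappa j}t^{-j}$. The case $(i,j)=(1,0)$ shows that $\bar m$ is comparable to $s$, and the two-sided bounds follow. By Lemma~\ref{lem:lower}(iii) and \eqref{eq:nondeg}, $\av\ell_\nu$ stays bounded. Together with $\av X_\nu\le C$, this gives tightness.

(ii) Since $\zeta\le|v|/r$, \eqref{eq:nondeg} gives
\[
N(t)=ws^{-\kappa}\av{|v|/r}_\nu\ge ws^{-\kappa}\av\zeta_\nu\ge c/t .
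\]
The upper bound follows by the argument of \cite{EM}, which we recall. The function $\varphi=m^{-\kappa}|p|$ is subadditive. If $v\cdot v'\le0$, then $\varphi''\le(\varphi^2+\varphi'^2)^{1/2}$, so that $\varphi+\varphi'-\varphi''\ge\frac12\min\{\varphi,\varphi'\}$. For the same pairs, $K\ge c_1\max\{\varphi,\varphi'\}$. By evenness, $\dot N\le-\frac{c_1}8N^2$, and so $N\le8/(c_1t)$.

(iii) By \eqref{eq:scal}, Lemma~\ref{lem:incrmom} and \eqref{eq:nondeg}, for large $t$,
\[
\frac d{d\tau}\log\Lambda(t)=\frac{\Q_\nu[m^{1+2/d}|v|^2]}{\Lambda(\nu)}\ge c .
\]
Hence $\Lambda(t)\ge c_fs^{2\delta}$ for some $\delta\in(0,1/d)$ independent of $f$. On the other hand,
\[
\Lambda(t)=s^{1+2/d}w^2\Lambda(\nu)\le Cs^{1+2/d+2\kappa}\,t^{-2}.
\]
Therefore $s^{\kappa+1/2+1/d-\delta}\ge c_ft$. As $\bar m$ is comparable to $s$, this proves the claim.
\end{proof}

\section{Existence and exponents of the self-similar solutions}\label{sec:selfsim}

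Self-similar profiles are commonly found as stationary points of a rescaled flow in an invariant convex set (cf.~\cite{FL,EMR}). Rescaling rates which depend on the solution appear in the work of Bagland and Lods \cite{BL} on ballistic annihilation. Our convex set contains states of infinite number density, for which we have no uniqueness theory and hence no flow. We use instead the classical argument for inward vector fields (cf.~\cite{Br}), based on the following form of Ky Fan's inequality \cite{Fan}.

\begin{lemma}\label{lem:Fan}
Let $\CC$ be a non-empty compact convex subset of a Hausdorff topological vector space. Let $G:\CC\times\CC\to\R$ be continuous in the first variable, affine in the second, and zero on the diagonal. Then there is $\mu\in\CC$ such that $G(\mu,\nu)\le0$ for all $\nu\in\CC$.
\end{lemma}

Fix an isotropic $\mu^*\in\B$ which is concentrated on one small mass and one small non-zero speed, with $X\le1$ on its support. Decrease $L_0$, if necessary, so that $\av{\psi_0}_{\mu^*}\ge L_0$. By Lemma~\ref{lem:lower}(i) and (iii), there is $L_3\ge\av\ell_{\mu^*}$ with the following property: $\F_\mu[\ell]<0$ whenever $\mu$ is as in that lemma, $\av{\psi_0}\ge L_0$ and $\av\ell=L_3$.

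For an integer $J\ge j_0$, let $\CC_J$ be the set of isotropic $\mu\in\mathcal P(Y)$ such that
\begin{equation}\label{eq:CJ}
\begin{gathered}
\av{m|v|^2}\le1,\qquad\av r\le L_1,\qquad\av{|v|^2}\le L_2,\\
\av{W_j}\le M_j\quad(j_0\le j\le J),\qquad\av{-\psi_0}\le-L_0,\qquad\av\ell\le L_3 .
\end{gathered}
\end{equation}
These are finitely many constraints of the form $\av\phi\le L_\phi$. By Lemmas~\ref{lem:loc}--\ref{lem:lower}, for each of them,
\begin{equation}\label{eq:inward}
\mu\in\CC_J\ \text{ and }\ \av\phi_\mu=L_\phi\qquad\Longrightarrow\qquad\F_\mu[\phi]<0 .
\end{equation}

The set $\CC_J$ is convex and contains $\mu^*$. It is tight because of the bounds on $\av\ell$ and $\av{W_{j_0}}$. The bound on $\av{W_{j_0}}$ also gives uniform integrability, so $U$, $P$ and $\av{\psi_0}$ pass to narrow limits. The other constraints are lower semicontinuous. Hence $\CC_J$ is compact. By \eqref{eq:Cc} and the same uniform integrability, $\mu\mapsto\F_\mu[\psi]$ is continuous on $\CC_J$ for each $\psi\in C^1_c(Y)$.

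\begin{lemma}\label{lem:tangent}
Let $\psi\in C_c^1(Y)$, and suppose that $\mu$ maximizes $\nu\mapsto\av\psi_\nu$ over $\CC_J$. Then $\F_\mu[\psi]\le0$.
\end{lemma}

\begin{proof}
Let $Y_R=\{1/R\le m\le R,\ |v|\le R\}$. Define $\Q^R_\mu$ and $\F^R_\mu$ by restricting the integral in \eqref{eq:Q} to $Y_R\times Y_R$. On this set $\Gamma|v-v'|/(aa')$ is bounded. Hence $\Q^R_\mu[\phi]=\int\phi\,dq_R$ for a finite signed measure $q_R$. This measure is isotropic and compactly supported, it has total mass zero, and $q_R\ge-C_R\mu$. For small $h\ge0$,
\[
\mu^h=S_{\exp(-Ah),\,\exp(\beta Ah)}(\mu+hq_R),\qquad A=A(\mu),\quad\beta=\beta(\mu),
\]
is therefore an isotropic probability measure. If $\phi$ is $\psi$ or one of the functions in \eqref{eq:CJ}, then
\[
\av\phi_{\mu^h}=\av\phi_\mu+h\,\F^R_\mu[\phi]+o(h)\qquad\text{as }h\downarrow0 .
\]

For each of these $\phi$, the positive part of the integrand of $\Q_\mu[\phi]$ is integrable. Indeed, it vanishes for $|v|^k$ and $\ell$, and in the other cases it is bounded in Lemma~\ref{lem:incr} or in the proof of Lemma~\ref{lem:high}. By monotone convergence, $\F^R_\mu[\phi]\to\F_\mu[\phi]\in[-\infty,\infty)$ as $R\to\infty$.

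By \eqref{eq:inward}, for all large $R$ we have $\F^R_\mu[\phi]<0$ for every constraint which holds with equality at $\mu$. For such $R$ and small $h>0$, these constraints hold for $\mu^h$, and the others hold by continuity. Thus $\mu^h\in\CC_J$, and maximality gives $\F^R_\mu[\psi]\le0$. Letting $R\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prof}]
We first show that the compact set
\[
\mathcal Z_J=\{\mu\in\CC_J:\ \F_\mu[\psi]=0\text{ for all }\psi\in C^1_c(Y)\}
\]
is not empty. Suppose that it is. Then the open sets $\{\mu:\F_\mu[\psi]>0\}$, $\psi\in C_c^1(Y)$, cover $\CC_J$. Choose a finite subcover, given by $\psi_1,\dots,\psi_l$, and a continuous partition of unity $\pi_1,\dots,\pi_l$ subordinate to it. The function $\Psi_\mu=\sum_i\pi_i(\mu)\psi_i$ satisfies $\F_\mu[\Psi_\mu]>0$ for every $\mu\in\CC_J$. Apply Lemma~\ref{lem:Fan} to $G(\mu,\nu)=\av{\Psi_\mu}_\nu-\av{\Psi_\mu}_\mu$. We obtain $\mu\in\CC_J$ which maximizes $\nu\mapsto\av{\Psi_\mu}_\nu$. This contradicts Lemma~\ref{lem:tangent}.

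The sets $\mathcal Z_J$ decrease with $J$, so they have a common element $\mu$. All moments $\av{X^k}_\mu$ are finite. Put $\beta=\beta(\mu)$, $\xi=1/(\kappa+\beta)$ and $\Phi=S_{1,\,\xi/A(\mu)}\mu$. By \eqref{eq:scal}, the identity $\F_\mu=0$ becomes \eqref{eq:prof}. So $\Phi$ is an isotropic self-similar profile.

Now let $\Phi$ be any isotropic profile, with exponents $(\xi,\beta)$. We claim that $P(\Phi)>0$. Otherwise $\Phi$ is concentrated on $\{v=0\}$ and $\Q_\Phi=0$. Then \eqref{eq:prof} forces the mass marginal of $\Phi$ to be a multiple of $dm/m$, which is impossible for a probability measure.

Let $i\in\{1,1+2/d\}$, and let $\omega$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The test functions
\[
m^i|v|^2\,\omega(m/R)\,\omega\big(1/(Rm)\big)\,\omega(|v|/R),\qquad R\ge1,
\]
satisfy \eqref{eq:class} with $j=2$ and with $B$ independent of $R$. By dominated convergence, \eqref{eq:prof} therefore holds for $\psi=m^i|v|^2$. Lemmas~\ref{lem:P} and~\ref{lem:incrmom} give
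\[
\xi(1-2\beta)P(\Phi)=\Q_\Phi[m|v|^2]<0,\qquad\xi\Big(1+\frac2d-2\beta\Big)\Lambda(\Phi)=\Q_\Phi[m^{1+2/d}|v|^2]>0 .
\]
Hence $\frac12<\beta<\frac12+\frac1d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} V.~Bagland, B.~Lods, Existence of self-similar profile for a kinetic annihilation model. \emph{J. Differential Equations} 254 (2013), 3023--3080.

\bibitem{Br} F.~E.~Browder, The fixed point theory of multi-valued mappings in topological vector spaces. \emph{Math. Ann.} 177 (1968), 283--301.

\bibitem{CPY} G.~F.~Carnevale, Y.~Pomeau, W.~R.~Young, Statistics of ballistic agglomeration. \emph{Phys. Rev. Lett.} 64 (1990), 2913.

\bibitem{ELM} M.~Escobedo, Ph.~Lauren\c{c}ot, S.~Mischler, On a kinetic equation for coalescing particles. \emph{Comm. Math. Phys.} 246 (2004), 237--267.

\bibitem{EM} M.~Escobedo, S.~Mischler, Scalings for a ballistic aggregation equation. \emph{J. Stat. Phys.} 141 (2010), 422--458. We refer to the preprint version, \emph{Self-similarity for ballistic aggregation equation}, arXiv:0911.0431.

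\bibitem{EMR} M.~Escobedo, S.~Mischler, M.~Rodriguez Ricard, On self-similarity and stationary problem for fragmentation and coagulation models. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005), 99--125.

\bibitem{Fan} K.~Fan, A minimax inequality and applications. In: \emph{Inequalities III}, Academic Press, New York, 1972, 103--113.

\bibitem{FLNV} M.~A.~Ferreira, J.~Lukkarinen, A.~Nota, J.~J.~L.~Vel\'azquez, Localization in stationary non-equilibrium solutions for multicomponent coagulation systems. arXiv:2006.14840.

\bibitem{FLNV2} M.~A.~Ferreira, J.~Lukkarinen, A.~Nota, J.~J.~L.~Vel\'azquez, Asymptotic localization in multicomponent mass conserving coagulation equations. arXiv:2203.08076.

\bibitem{FL} N.~Fournier, Ph.~Lauren\c{c}ot, Existence of self-similar solutions to Smoluchowski's coagulation equation. \emph{Comm. Math. Phys.} 256 (2005), 589--609.

\bibitem{FM} N.~Fournier, S.~Mischler, A spatially homogeneous Boltzmann equation for elastic, inelastic and coalescing collisions. \emph{J. Math. Pures Appl.} 84 (2005), 1173--1234.

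\bibitem{Fr} L.~Frachebourg, Exact solution of the one-dimensional ballistic aggregation. \emph{Phys. Rev. Lett.} 82 (1999), 1502.

\bibitem{PD} S.~Paul, S.~K.~Das, Dimension dependence of clustering dynamics in models of ballistic aggregation and freely cooling granular gas. \emph{Phys. Rev. E} 97 (2018), 032902.

\bibitem{Po} A.~Ya.~Povzner, On the Boltzmann equation in the kinetic theory of gases. \emph{Mat. Sb. (N.S.)} 58(100) (1962), 65--86.

\bibitem{RV} J.-M.~Roquejoffre, Ph.~Villedieu, A kinetic model for droplet coalescence in dense sprays. \emph{Math. Models Methods Appl. Sci.} 11 (2001), 867--882.

\bibitem{TH} E.~Trizac, J.-P.~Hansen, Dynamics and growth of particles undergoing ballistic coalescence. \emph{J. Stat. Phys.} 82 (1996), 1345--1370.

\bibitem{TK} E.~Trizac, P.~L.~Krapivsky, Correlations in ballistic processes. \emph{Phys. Rev. Lett.} 91 (2003), 218302.

\end{thebibliography}

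\end{document}
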